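\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dissipative Multimode Tavis-Cummings Model with Globally Stabilizing Time-Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field dynamics of an incoherently pumped Tavis-Cummings model with $M$ lossy cavity modes. Without feedback it has at most $2M$ steady states, of which at most $M$ are stable, and both bounds are attained for every $M$. We then prove that one passive Pyragas loop, acting on the superposition of modes seen by the atoms, stabilizes any prescribed lasing state wherever that state exists. The stabilization is global: under explicit conditions on delay and strength, every solution converges to the prescribed state, except for a closed and nowhere dense set of initial states that converge to the empty cavity. The same delay and strength serve for all lasing states, and the phase of the loop selects among them.
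\end{abstract}

\maketitle

\section{Introduction}

A laser with several cavity modes can support several states of stationary emission. Some are unstable, and which of the others is reached depends on the initial condition. Time-delayed feedback of Pyragas type \cite{Pyragas} is an attractive way to enforce a choice, because it vanishes on the target and can be built from passive optics. It has been used to stabilize semiconductor lasers, both in experiment \cite{Schikora} and within Lang-Kobayashi models \cite{LK,Dahms,Fiedler08}, and it has been proposed for the open Dicke model \cite{Grimsmo}.

The local theory of this control is well developed. In autonomous systems it can stabilize orbits with an odd number of real unstable multipliers \cite{Fiedler07}, including rotating waves of a laser near a fold bifurcation \cite{Fiedler08}. The gain must obey a necessary condition \cite{Hooton}, and a real multiple of the identity matrix never suffices for such orbits \cite{deWolff}. With extended feedback and time-dependent gains, a generic periodic orbit can be made locally stable \cite{Sieber}. These results do not determine the attraction region, which can be small and can limit the control in practice \cite{Loewenich}.

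The closest earlier work is that of Kopylov, Radonji\'c, Brandes, Bala\v{z}, and Pelster \cite{Kopylov} on the pumped two-mode Tavis-Cummings model. They found up to four steady states and obtained a phase diagram numerically, with zero, one, or two of them stable. They also designed three feedback schemes, each for one task in one region of that diagram. A scheme for the whole diagram seemed to them out of reach, and away from the target they often observed limit cycles or chaos induced by the control.

Here we give such a scheme, for any number $M$ of modes with arbitrary frequencies, couplings, and losses. It stabilizes every lasing state, including those with a real unstable eigenvalue, and we prove that the attraction region is open and dense. We are not aware of an earlier global convergence theorem for Pyragas control of the Maxwell-Bloch equations. For the uncontrolled model we also determine the largest possible numbers of steady states and of stable steady states for every $M$. All results are analytical.

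Section II defines the model. Section III counts the steady states and treats their stability. Section IV presents the feedback scheme and the main result, and Sec.~V discusses its scope. The longer proofs are in the Appendix.

\section{Model}

We couple $N$ two-level atoms with splitting $\Delta$ to $M$ modes with frequencies $\omega_j$ and couplings $g_j>0$. The Hamiltonian is of Tavis-Cummings type \cite{TC},
\begin{equation}
\hat H=\sum_{j=1}^M\omega_j\hat a_j^\dag\hat a_j+\Delta\hat J_z
+\sum_{j=1}^M\frac{g_j}{\sqrt N}\big(\hat a_j\hat J^++\hat a_j^\dag\hat J^-\big),
\end{equation}
with $\hat J_z=\frac12\sum_k\hat\sigma_k^z$ and $\hat J^\pm=\sum_k\hat\sigma^\pm_k$. Losses, pumping, and an optional dephasing enter through
\begin{equation}
\dot{\hat\rho}=-i[\hat H,\hat\rho]+\sum_j2\kappa_j\mathcal D[\hat a_j]\hat\rho
+\sum_k\Big(\gamma_\uparrow\mathcal D[\hat\sigma_k^+]+\gamma_\downarrow\mathcal D[\hat\sigma_k^-]
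+\frac{\gamma_\phi}{2}\mathcal D[\hat\sigma_k^z]\Big)\hat\rho ,
\end{equation}
where $\mathcal D[\hat x]\hat\rho=\hat x\hat\rho\hat x^\dag-\frac12\{\hat x^\dag\hat x,\hat\rho\}$ and $\kappa_j>0$.

As in Ref.~\cite{Kopylov}, we factorize averages of products of atomic and field operators. The variables are $a_j=\langle\hat a_j\rangle/\sqrt N$, $J=\langle\hat J^-\rangle/N$, and $J_z=\langle\hat J_z\rangle/N$. The atoms see only the bright amplitude
\begin{equation}
b=\bm u^T\bm a,\qquad u_j=g_j/G,\qquad G^2=\sum_jg_j^2 .
\end{equation}
We call the components of $\bm a$ orthogonal to the unit vector $\bm u$ dark. The mean-field equations are
\begin{subequations}\label{eq:mf}
\begin{align}
\dot a_j&=-(\kappa_j+i\omega_j)a_j-iGu_jJ,\\
\dot J&=-(\Gamma_D+i\Delta)J+2iGbJ_z,\\
\dot J_z&=\Gamma_T(z_0-J_z)+iG(b^*J-bJ^*),
\end{align}
\end{subequations}
with $\Gamma_T=\gamma_\uparrow+\gamma_\downarrow>0$, $\Gamma_D=\Gamma_T/2+\gamma_\phi$, and $z_0=(\gamma_\uparrow-\gamma_\downarrow)/(2\Gamma_T)$. The model of Ref.~\cite{Kopylov} is the case $M=2$, $g_j=g$, $\kappa_1=\kappa_2$, $\gamma_\phi=0$. We abbreviate
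\begin{equation}
\kappa=\min_j\kappa_j,\qquad \Gamma=\min(\Gamma_D,\Gamma_T),\qquad C=\frac{G^2}{\kappa\Gamma}.
\end{equation}

Let $\bm S=(J,J_z)$ be the Bloch vector, with $|\bm S|^2=|J|^2+J_z^2$. From $2\Gamma_D\ge\Gamma_T$ and $|z_0|\le1/2$ we obtain, for any field $b(t)$,
\begin{equation}
\frac{d}{dt}|\bm S|^2\le-\Gamma_T\big(|\bm S|^2-\tfrac14\big)-\Gamma_T\big(|J_z|-\tfrac12\big)^2 .
\end{equation}
The physical range $|\bm S|\le1/2$ is therefore invariant and contains all steady states. Initial states are always taken in this range.

\section{Dynamics without feedback}

\subsection{Steady states}

The trivial fixed point is $\bm a=0$, $J=0$, $J_z=z_0$. A lasing state is a solution with constant $J_z$ and nonzero $(\bm a,J)\propto e^{-i\omega t}$. Solutions that differ by a constant phase count as one state. In the frame rotating with $\omega$, the linear coefficients in Eqs.~(\ref{eq:mf}a,b) become
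\begin{equation}
\bm K=\operatorname{diag}\big[\kappa_j+i(\omega_j-\omega)\big],\qquad\gamma=\Gamma_D+i(\Delta-\omega).
\end{equation}
We describe the cavity by
\begin{equation}
Y(s)=\frac1{\bm u^T(s+\bm K)^{-1}\bm u},\qquad \bm w(s)=Y(s)(s+\bm K)^{-1}\bm u ,
\end{equation}
and write $Y_0=Y(0)$, $\bm w_0=\bm w(0)$. For $\re s>-\kappa$ the vector $\bm v=(s+\bm K)^{-1}\bm u$ satisfies $\re(\bm u^T\bm v)=\sum_j(\kappa_j+\re s)|v_j|^2>0$. Thus $Y$ is finite there, and
\begin{equation}\label{eq:passive}
\re Y(s)\ge(\kappa+\re s)\,|\bm w(s)|^2,\qquad|\bm w(s)|\ge\bm u^T\bm w(s)=1 .
\end{equation}

Setting the time derivatives in the rotating frame to zero gives
\begin{equation}\label{eq:steady}
\bm a^0=\bm w_0b^0,\qquad J^0=\frac{iY_0b^0}{G},\qquad J_z^0=\frac{\gamma Y_0}{2G^2},\qquad
|b^0|^2=\frac{\Gamma_T(z_0-J_z^0)}{2\re Y_0}.
\end{equation}
The inversion must be real. Since $\im(\gamma Y_0)=-|Y_0|^2h(\omega)$ with
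\begin{equation}\label{eq:h}
h(\omega)=\sum_{j=1}^Mu_j^2\,\frac{\Gamma_D(\omega-\omega_j)+\kappa_j(\omega-\Delta)}{\kappa_j^2+(\omega-\omega_j)^2},
\end{equation}
the lasing states correspond one to one to the real zeros of $h$ with $J_z^0<z_0$. Over a common positive denominator, the numerator of $h$ has degree $2M-1$. There are hence at most $2M-1$ lasing states. For two modes this is the cubic equation of Ref.~\cite{Kopylov}.

We will need two further facts. First, all terms of $h$ have the same sign outside the smallest interval containing $\Delta$ and the $\omega_j$. Every lasing state therefore has
\begin{equation}\label{eq:gmax}
|\gamma|^2\le\gamma_{\max}^2\equiv\Gamma_D^2+\max_j(\omega_j-\Delta)^2 .
\end{equation}
Second, $\re Y_0=2G^2J_z^0\Gamma_D/|\gamma|^2$. Together with Eq.~\eqref{eq:passive} and $J_z^0<1/2$, this gives
\begin{equation}\label{eq:w0}
J_z^0>0,\qquad\kappa\le\re Y_0<\kappa C,\qquad1\le|\bm w_0|^2<C .
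\end{equation}

\subsection{Stability of steady states}

We call a steady state stable if all eigenvalues of the linearized equations have negative real part, apart from the simple zero that a lasing state owes to the $U(1)$ symmetry. We call it unstable if some eigenvalue has positive real part.

Take $b^0>0$ and define $I=2G^2|b^0|^2$, $F(s)=(s+\gamma)Y(s)-\gamma Y_0$, and $f^\#(s)=f(s^*)^*$ for any function $f$. Let $x$, $\tilde x$, and $\zeta$ be the amplitudes of perturbations $\propto e^{st}$ of $b$, $b^*$, and $2G^2b^0J_z$. The cavity equations give $\delta J=iYx/G$, and the atomic equations become
\begin{equation}
Fx=\zeta,\qquad F^\#\tilde x=\zeta,\qquad(s+\Gamma_T)\zeta+I\big[(Y+Y_0^*)x+(Y^\#+Y_0)\tilde x\big]=0 .
\end{equation}
Their determinant is
\begin{subequations}\label{eq:D}
\begin{align}
D(s)&=(s+\Gamma_T)FF^\#+I\,D_1(s),\\
D_1(s)&=(Y+Y_0^*)F^\#+(Y^\#+Y_0)F\\
&=2(s+\Gamma_D)YY^\#+s\,(Y_0Y+Y_0^*Y^\#)-2\Gamma_D|Y_0|^2,
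\end{align}
\end{subequations}
where the last line uses that $\gamma Y_0$ is real. Write $Y=P/Q$ with $P=\det(s+\bm K)$. Then $Q$ is the determinant of the eliminated dark block, and it has no zeros for $\re s>-\kappa$. The full characteristic polynomial is $QQ^\#D$, of degree $2M+3$.

The product $(s+\gamma)Y(s)$ depends on $s$ and $\omega$ only through $s-i\omega$. At a zero of $h$ we therefore have
\begin{equation}\label{eq:sigma}
\sigma\equiv\re F'(0)=|Y_0|^2h'(\omega),\qquad D(0)=0,\qquad D'(0)=4I\sigma\re Y_0 .
\end{equation}
For real $s$ the function $D$ is real and grows like $s^5$. A state with $\sigma<0$ thus has a positive eigenvalue, and for $\sigma=0$ the zero eigenvalue is not simple. Stability requires $h'(\omega)>0$. This is the counterpart of Kurokawa's slope criterion for oscillators \cite{Kurokawa} and of the instability of antimodes in external-cavity lasers \cite{Tromborg}.

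\medskip\noindent\textbf{Result 1.} \emph{Including the trivial fixed point, Eqs.~\eqref{eq:mf} have at most $2M$ steady states, and at most $M$ of them are stable.}\medskip

The first bound was shown above. Between two zeros of $h$ with positive slope lies another zero, so at most $M$ lasing states are stable. Suppose that exactly $M$ are. Then $h$ has $2M-1$ simple zeros, $M-1$ of them with negative slope, and we must show that the trivial fixed point is unstable.

Its eigenvalues include the roots of the monic polynomial $(s+\gamma)P-2G^2zQ$ at $z=z_0$. At $z=0$ all roots lie in the left half-plane. As $z$ grows, a root meets the imaginary axis exactly when $z$ equals the value $J_z^0$ of a zero of $h$. It crosses with velocity $2G^2/F'(0)$, whose real part has the sign of $\sigma$. There are $M$ crossings to the right before $z_0$ and at most $M-1$ to the left. A root with positive real part remains, which proves Result 1.

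\medskip\noindent\textbf{Result 2.} \emph{Let $z_0>0$.}

\emph{(a) Let all couplings be equal and all $\kappa_j=\kappa$. Suppose that for each $m$ the $2M-2$ numbers $\pm(\omega_k-\omega_m)$, $k\ne m$, are distinct, and that}
\begin{equation}\label{eq:side}
2\Gamma_D^2+\nu\,(3\nu+\Delta-\omega_m)>0\qquad\text{for }\nu=\omega_k-\omega_m,\ k\ne m .
\end{equation}
\emph{Then for every sufficiently small $\kappa$ and all $G$ above a $\kappa$-dependent threshold there are exactly $2M$ steady states, and exactly $M$ of them are stable.}

\emph{(b) If $\kappa>\Gamma_D+\Gamma_T$, then for any fixed $\bm u$ all steady states are unstable once $G$ is large enough.}\medskip

The proof is in Appendix~\ref{app:strong}. Condition \eqref{eq:side} holds whenever $(\omega_m-\Delta)^2<24\Gamma_D^2$ for all $m$. Both bounds of Result 1 are therefore attained for every $M$.

The condition also holds for $\omega_1=2\Delta$, $\omega_2=4\Delta$. Part (a) thus proves the existence of region (g) in the phase diagram of Ref.~\cite{Kopylov}, with four steady states of which two are stable. Part (b) extends the single-mode bad-cavity instability \cite{Haken}. Its threshold is $0.45\Delta$ and $0.9\Delta$ for the two pump rates used in Ref.~\cite{Kopylov}. This agrees with the observation there that stronger pumping moves the region without stable states to larger losses.

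\section{Dynamics with feedback}

We feed the bright amplitude back into itself,
\begin{equation}\label{eq:fb}
\dot a_j\to\dot a_j+\lambda u_j\big[e^{i\varphi}b(t-\tau)-b(t)\big],\qquad\lambda,\tau>0 .
\end{equation}
This is the standard term for a lossless coherent delay loop with round-trip phase $\varphi$; see, e.g., Ref.~\cite{Cuenca}. The specific choice made here is that the modes couple to the loop in the same proportions as to the atoms. For two equally coupled modes the loop acts on $a_1+a_2$, whereas the coherent scheme of Ref.~\cite{Kopylov} acts on $a_1$ alone. For $\varphi=-\omega\tau$ the term vanishes on the lasing state with frequency $\omega$.

An initial state now consists of a continuous history of $b$ on $[-\tau,0]$, together with the dark amplitudes and the Bloch vector at $t=0$. Distances are measured in the maximum norm.

\subsection{Global stabilization of fixed points}

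\noindent\textbf{Result 3.} \emph{Consider any lasing state of Eqs.~\eqref{eq:mf}, stable or not, with frequency $\omega$. Apply the feedback \eqref{eq:fb} with $\varphi=-\omega\tau$ and}
\begin{equation}\label{eq:cond}
\tau\le\frac{\Gamma_D}{4C^2|\gamma|^2},\qquad\lambda\tau\ge\frac{4|\gamma|}{\Gamma_D}\,L,\qquad L\equiv C^{3/2}+\frac{G^2}{\Gamma^2}.
\end{equation}
\emph{Then:}

\emph{(i) The lasing state is exponentially stable up to a constant phase.}

\emph{(ii) Every solution converges either to this state, with some constant phase, or to the trivial fixed point.}

\emph{(iii) The trivial fixed point is unstable, and the initial states that converge to it form a closed, nowhere dense set.}\medskip

In particular, the controlled system has no other lasing state, no intensity oscillations, and no chaotic attractor. The exception in (iii) cannot be removed, since a control linear in the field leaves the empty cavity stationary. No upper bound on $\lambda$ is needed.

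The proof occupies Appendices~\ref{app:bounds}--\ref{app:trivial}. Its idea is as follows. On slow signals the loop acts as $-\lambda\tau\dot b$, like derivative control \cite{Bielawski}. The resulting inertia is also responsible for the known narrowing of the laser line by feedback \cite{Agrawal,Cuenca}. If $b$ is held fixed, the atoms and the dark modes decouple from each other and relax to a unique state. This is the reason for controlling $b$. Along these relaxed states, $|b|^2$ descends a potential whose only minimum is the target.

The difficulty is that the loop does not damp signals near the frequencies $\omega+2\pi n/\tau$, $n\in\mathbb Z$, however large $\lambda$ is. We exclude them by an estimate of $\ddot b$ in terms of $\dot b$ that is uniform in $\lambda$ and $\tau$. The tools, passivity and a multiplier of Popov type, are classical in control theory \cite{Desoer}.

\subsection{Selection of the dominantly occupied mode}

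By Eq.~\eqref{eq:gmax}, conditions \eqref{eq:cond} hold for all lasing states at once if they hold with $\gamma_{\max}$ in place of $|\gamma|$. One loop with fixed $\lambda$ and $\tau$ can therefore select each of the up to $2M-1$ lasing states through its phase $\varphi$ alone. The selected state has the occupations
\begin{equation}
n_j=|a_j^0|^2\propto\frac{g_j^2}{\kappa_j^2+(\omega_j-\omega)^2}.
\end{equation}
In the situation of Result 2(a) there is a state with $\omega=\omega_m+O(\kappa)$ for each $m$. It has $n_k/n_m=O(\kappa^2)$ for $k\ne m$, so any mode can be made dominant. The $M-1$ states between the resonances, which are unstable without control, can be selected as well.

\subsection{Role of the feedback parameters}

Neither condition in \eqref{eq:cond} can be dropped. With feedback, $Y(s)$ in Eqs.~\eqref{eq:D} becomes $Y(s)+\lambda(1-e^{-s\tau})$, and $\sigma$ becomes $\sigma+\Gamma_D\lambda\tau$. By the argument following Eq.~\eqref{eq:sigma}, a state with $\sigma<0$ stays unstable as long as $\lambda\tau<|\sigma|/\Gamma_D$. This is a restriction of the type found in Ref.~\cite{Hooton}.

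To see that the delay must be bounded, note that the lasing frequencies $\omega'$ of the controlled system solve
\begin{equation}\label{eq:ecm}
\im\Big\{\gamma(\omega')\big[Y_0(\omega')+\lambda(1-e^{i\theta})\big]\Big\}=0,\qquad\theta=\varphi+\omega'\tau,
\end{equation}
where the expression in braces must be smaller than $2G^2z_0$. Fix $\lambda$ and set $\varphi=-\omega\tau$, so that $\omega'=\omega+\theta/\tau$. At $1/\tau=0$, Eq.~\eqref{eq:ecm} has the simple root $\theta=2\pi$, at which the braces equal $2G^2J_z^0$. By the implicit function theorem a second lasing state exists for all large $\tau$, and statement (ii) fails.

The phase need not be tuned exactly. At $\varphi=-\omega\tau$ and $\omega'=\omega$, the $\omega'$-derivative of Eq.~\eqref{eq:ecm} is $-(\sigma+\Gamma_D\lambda\tau)$. It is nonzero under conditions \eqref{eq:cond}, because the zero eigenvalue is simple (Appendix~\ref{app:local}). For nearby $\varphi$ there is hence a nearby lasing state with small $\theta$. In its frame the bracket in Eq.~\eqref{eq:fb} reads $-e^{i\theta}[b(t)-b(t-\tau)]-(1-e^{i\theta})b(t)$. The last term adds $\lambda(1-e^{i\theta})$ to $Y$. Its real part is nonnegative, so Eq.~\eqref{eq:w0} survives, and Eq.~\eqref{eq:energy} is unchanged. The factor $e^{i\theta}$ replaces $\lambda\tau\Gamma_D$ by $\lambda\tau\re(\gamma e^{i\theta})$ in the leading terms of Eqs.~\eqref{eq:final} and \eqref{eq:Theta}, both of which leave a margin. If the inequalities \eqref{eq:cond} are strict, Result 3 therefore also holds for the shifted state.

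\section{Summary and Outlook}

The pumped Tavis-Cummings model with $M$ modes has at most $2M$ steady states and at most $M$ stable ones, and both numbers occur. A single coherent delay loop on the bright amplitude turns any chosen lasing state into the attractor of an open and dense set of initial states. This holds for all parameters at which that state exists.

The constants in conditions \eqref{eq:cond} are sufficient but not optimized. For a cooperativity $C$ of order one and moderate detunings they are modest. At the strongly coupled point $g=5\Delta$, $\kappa=0.5\Delta$ of Ref.~\cite{Kopylov}, however, $C\approx670$, and they demand a far shorter and stronger loop than the one used there for local control. The exact boundary of global convergence in the $\tau$-$\lambda$ plane remains open.

All statements concern the mean-field equations. The loop \eqref{eq:fb} has a quantum description \cite{Cuenca}, so it is natural to ask how the selected state responds to fluctuations at finite $N$.

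\appendix
\section{}

We first prove Result 2 and then Result 3.

\subsection{Steady states at strong coupling}\label{app:strong}

At fixed $\bm u$, the zeros of $h$ and the functions $Y$, $F$, $D_1$ do not depend on $G$. For $G\to\infty$, Eq.~\eqref{eq:steady} gives $J_z^0\to0$ and $I\to\infty$, so every zero of $h$ yields a lasing state. In this limit $2M+1$ of its eigenvalues converge to the roots of the real polynomial
\begin{equation}\label{eq:p}
p=QQ^\#D_1=2(s+\Gamma_D)PP^\#+s\,(Y_0PQ^\#+Y_0^*P^\#Q)-2\Gamma_D|Y_0|^2QQ^\# .
\end{equation}
The other two diverge. With $Y=s+\bm u^T\bm K\bm u+O(1/s)$, the equation $D=0$ for large $s$ reads $s^2+(\Gamma_T+\Gamma_D-\re Y_0)s+O(1)=-2I$. Hence
\begin{equation}\label{eq:rabi}
s=\pm i\sqrt{2I}-\tfrac12(\Gamma_T+\Gamma_D-\re Y_0)+O(I^{-1/2}).
\end{equation}
Since $\re Y_0\ge\kappa$, all lasing states are unstable for $\kappa>\Gamma_D+\Gamma_T$ and large $G$. The trivial fixed point has an eigenvalue $G\sqrt{2z_0}+O(1)$. This proves part (b).

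For part (a), put $\omega=\omega_m+\kappa\xi$. The function $M\kappa h$ is smooth in $(\kappa,\xi)$ near $\kappa=0$, where it equals $(\Gamma_D\xi+\omega_m-\Delta)/(1+\xi^2)$. For each $m$ there is thus a zero with positive slope, at which
\begin{equation}
\xi=\frac{\Delta-\omega_m}{\Gamma_D}+O(\kappa),\qquad Y_0=M\kappa(1-i\xi)+O(\kappa^2).
\end{equation}
Another $M-1$ zeros lie between these, so there are $2M$ steady states for large $G$.

Consider the zero near $\omega_m$. At $\kappa=0$ we have $p=2(s+\Gamma_D)PP^\#$. Its roots are $-\Gamma_D$, a double root at zero, and the roots $\pm i\nu$ with $\nu=\omega_k-\omega_m$, $k\ne m$, which are simple by assumption. Near $-i\nu$ write $s=-\kappa-i(\omega_k-\omega)+\eta$ with $\eta=O(\kappa)$. Then $P=P'\eta+O(\kappa^2)$, and $Q=P'/M$ for equal couplings. Equation~\eqref{eq:p} gives $2(\Gamma_D-i\nu)\eta=i\nu\kappa(1+i\xi)+O(\kappa^2)$, and therefore
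\begin{equation}
\re s=-\kappa\,\frac{2\Gamma_D^2+\nu(3\nu+\Delta-\omega_m)}{2(\Gamma_D^2+\nu^2)}+O(\kappa^2)<0 .
\end{equation}
The roots near $+i\nu$ are the complex conjugates.

Of the two roots near zero, one is exactly zero, so the other, $s_1$, is real. We have $p'(0)=-2s_1\prod_i(-s_i)$, where the product runs over the $2M-1$ roots just shown to lie in the left half-plane and is positive. On the other hand $p'(0)=4\sigma|Q(0)|^2\re Y_0>0$. Hence $s_1<0$.

Now fix a small $\kappa$, so that also $\re Y_0<\Gamma_T+\Gamma_D$, and let $G$ grow. The eigenvalue that converges to the simple root $0$ of $p$ is the symmetry eigenvalue. All others, including \eqref{eq:rabi}, eventually have negative real part. The $M$ states are stable, and by Result 1 no other steady state is.

\subsection{Bounds on the controlled field}\label{app:bounds}

From here on we assume conditions \eqref{eq:cond} and work in the frame of the target. With $y(t)=b(t)-b(t-\tau)$ the controlled equations are
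\begin{equation}\label{eq:ctrl}
\dot{\bm a}=-\bm K\bm a-\bm u\,(\lambda y+iGJ),\qquad\dot{\bm S}=\bm A(b)\bm S+(0,\Gamma_Tz_0).
\end{equation}
Here $\bm A(b)\bm S=(-\gamma J,-\Gamma_TJ_z)+\bm R(b)\bm S$ and $\bm R(b)\bm S=\big(2iGbJ_z,\ iG(b^*J-bJ^*)\big)$. As a map of $\mathbb R^3$, $\bm R(b)$ is antisymmetric with norm $2G|b|$. Consequently
\begin{equation}\label{eq:A}
\bm v\cdot\bm A(b)\bm v\le-\Gamma|\bm v|^2,\qquad|\bm A(b)^{-1}\bm v|\le|\bm v|/\Gamma
\end{equation}
for all $\bm v$ and $b$. The field equation is linear with bounded forcing, so solutions exist for all $t\ge0$. They gain one derivative per delay interval, and we only consider times late enough for the derivatives used below to exist. Since $C>1$ and $|\gamma|\ge\Gamma_D\ge\Gamma$, conditions \eqref{eq:cond} imply
\begin{equation}\label{eq:small}
\tau|\gamma|\le\tfrac14,\qquad\tau C\Gamma\le\tfrac14,\qquad1+\kappa\tau\le1+\frac{G^2}{\Gamma^2}\le L\le\frac{\lambda\tau}{4}.
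\end{equation}

Each of the vectors $\bm x=\bm a,\dot{\bm a},\ddot{\bm a}$ obeys
\begin{equation}
\dot{\bm x}=-\bm K\bm x+\bm u\,\big\{\lambda[x_b(t-\tau)-x_b(t)]+f\big\},\qquad x_b=\bm u^T\bm x,
\end{equation}
with $f=-iGJ$, $-iG\dot J$, $-iG\ddot J$, respectively. Young's inequality gives
\begin{equation}\label{eq:energy}
\frac{d}{dt}|\bm x|^2\le-\kappa|\bm x|^2+\frac{|f|^2}{\kappa}+\lambda\big(|x_b(t-\tau)|^2-|x_b(t)|^2\big).
\end{equation}
Let $\|\cdot\|$ be the $L^2$ norm on $[t_0,T]$. We write $X\lesssim X'$ if $X\le X'+c$, where the additive constant $c$ may depend on the solution and on $t_0$, but not on $T$. When Eq.~\eqref{eq:energy} is integrated, the delay terms telescope, and
\begin{equation}\label{eq:L2}
\|\bm x\|\lesssim\|f\|/\kappa .
\end{equation}

We also need a pointwise bound on $b$ that does not grow with $\lambda$. Define $\epsilon>0$ by $\epsilon+\lambda(e^{\epsilon\tau}-1)=\kappa$, and set
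\begin{equation}
W(t)=|\bm x(t)|^2+\lambda\int_{t-\tau}^te^{\epsilon(t'-t+\tau)}|x_b(t')|^2dt' .
\end{equation}
Equation~\eqref{eq:energy} and $|x_b|\le|\bm x|$ give $\dot W\le-\epsilon W+|f|^2/\kappa$. Thus $\bm x$ is bounded whenever $f$ is. By Eq.~\eqref{eq:small},
\[
\kappa/\epsilon\le1+\lambda\tau e^{\epsilon\tau}\le1+(\lambda+\kappa)\tau\le\tfrac54\lambda\tau .
\]
Let $[x_b]$ denote the root mean square of $x_b$ over $[t-\tau,t]$. Then $W\ge\lambda\tau[x_b]^2$, and $\sqrt{5/4}<9/8$ yields
\begin{equation}\label{eq:rms}
\limsup_{t\to\infty}\,[x_b]\le\frac{9}{8\kappa}\limsup_{t\to\infty}|f| .
\end{equation}

For $\bm x=\bm a$ we have $|f|\le G/2$, so $\beta=\limsup|b|$ is finite. For $\bm x=\dot{\bm a}$ we have $|f|\le G(|\gamma|/2+G|b|)$. Moreover $|b(t)|\le[b]+\tau[\dot b]$, because $|b|\le[b]$ somewhere in the interval. With $G^2/\kappa=C\Gamma$, Eqs.~\eqref{eq:small} and \eqref{eq:rms} give
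\begin{equation}
\beta\le\frac98\Big[\frac{G}{2\kappa}(1+\tau|\gamma|)+\tau C\Gamma\beta\Big]\le\frac{45}{64}\frac G\kappa+\frac{9}{32}\beta .
\end{equation}
Hence $\beta\le45G/(46\kappa)$. For every solution we can choose $t_0$ such that
\begin{equation}\label{eq:sup}
|b(t)|\le G/\kappa\qquad\text{for }t\ge t_0 .
\end{equation}
The target is itself a solution, so also $|b^0|\le G/\kappa$.

\subsection{Convergence of all solutions}\label{app:conv}

Differentiating the atomic equation gives
\begin{equation}\label{eq:Sdd}
\ddot{\bm S}=\bm A(b)\dot{\bm S}+\bm R(\dot b)\bm S,\qquad|\bm R(\dot b)\bm S|\le G|\dot b| .
\end{equation}
By Eq.~\eqref{eq:A}, $\frac{d}{dt}|\dot{\bm S}|^2\le-\Gamma|\dot{\bm S}|^2+G^2|\dot b|^2/\Gamma$. Integrating and using Eq.~\eqref{eq:L2}, we find
\begin{equation}\label{eq:first}
\|\dot{\bm S}\|\lesssim\frac G\Gamma\|\dot b\|,\qquad\|\dot{\bm a}\|\lesssim C\|\dot b\| .
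\end{equation}
The first component of Eq.~\eqref{eq:Sdd}, together with Eq.~\eqref{eq:sup}, gives $|\ddot J|\le(|\gamma|+2C\Gamma)|\dot{\bm S}|+G|\dot b|$. Applying Eq.~\eqref{eq:L2} to $\ddot{\bm a}$, we obtain the uniform estimate announced in Sec.~IV,
\begin{equation}\label{eq:second}
\|\ddot b\|\le\|\ddot{\bm a}\|\lesssim C\big(|\gamma|+2C\Gamma+\Gamma\big)\|\dot b\|\le4C^2|\gamma|\,\|\dot b\| .
\end{equation}
Taylor's formula reads $y-\tau\dot b=-\int_0^\tau(\tau-t')\,\ddot b(t-t')\,dt'$. Minkowski's inequality and the first condition in \eqref{eq:cond} then give
\begin{equation}\label{eq:taylor}
\|y-\tau\dot b\|\lesssim\frac{\tau^2}{2}\|\ddot b\|\lesssim\frac{\tau\Gamma_D}{2|\gamma|}\|\dot b\| .
\end{equation}

Next we derive an exact equation for $y$. For a constant field with $n=|b|^2$, the stationary Bloch vector $\bar{\bm S}(b)$ has the components
\begin{equation}
\bar J=\frac{2iGb\,Z(n)}{\gamma},\qquad Z(n)=\frac{z_0}{1+4G^2\Gamma_Dn/(\Gamma_T|\gamma|^2)} .
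\end{equation}
Since $z_0>J_z^0>0$, the function $Z$ is strictly decreasing, and $Z(n^0)=J_z^0$ at $n^0=|b^0|^2$. Along any solution $\bm S-\bar{\bm S}(b)=\bm A(b)^{-1}\dot{\bm S}$. We multiply the field equation by $\bm w_0^T$ and use $\bm w_0^T\bm K=Y_0\bm u^T$, $\bm w_0^T\bm u=1$, and $Y_0=2G^2J_z^0/\gamma$. The result is
\begin{equation}\label{eq:exact}
\lambda y=\frac{2G^2}{\gamma}\big[Z(n)-J_z^0\big]b+r,\qquad r=-iG\big(\bm A(b)^{-1}\dot{\bm S}\big)_J-\bm w_0^T\dot{\bm a},
\end{equation}
where the subscript denotes the dipole component. By Eqs.~\eqref{eq:w0}, \eqref{eq:A}, and \eqref{eq:first}, we have $\|r\|\lesssim L\|\dot b\|$.

Introduce the potential $U(n)=G^2\int_{n^0}^n[J_z^0-Z(n')]\,dn'\ge0$. Multiplying Eq.~\eqref{eq:exact} by $\gamma\dot b^*$ and taking the real part gives
\begin{equation}\label{eq:grad}
\lambda\tau\Gamma_D|\dot b|^2+\frac{dU}{dt}=\re\Big\{\gamma\dot b^*\big[r-\lambda(y-\tau\dot b)\big]\Big\}.
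\end{equation}
We integrate over $[t_0,T]$, drop $U(n(T))\ge0$, and apply the Cauchy-Schwarz inequality and Eq.~\eqref{eq:taylor}:
\begin{equation}\label{eq:final}
\lambda\tau\Gamma_D\|\dot b\|^2\le\Big(\tfrac12\lambda\tau\Gamma_D+|\gamma|L\Big)\|\dot b\|^2+c\,\|\dot b\|+U(n(t_0)).
\end{equation}
By the second condition in \eqref{eq:cond}, the coefficient in parentheses is at most $\frac34\lambda\tau\Gamma_D$. Hence $\|\dot b\|$ stays bounded as $T\to\infty$.

By Eqs.~\eqref{eq:Sdd}--\eqref{eq:second}, the first and second derivatives of $\bm a$ and $\bm S$ are then square integrable on $[t_0,\infty)$. Therefore $\dot{\bm a}\to0$ and $\dot{\bm S}\to0$, and with them $y\to0$ and $r\to0$. Equation~\eqref{eq:exact} gives $[Z(n)-J_z^0]\,b\to0$. As $n(t)$ is bounded and continuous, either $n\to0$ or $n\to n^0$. Finally, $\bm S-\bar{\bm S}(b)\to0$ and $\bm K\bm a+iG\bm uJ\to0$. The solution thus approaches either the trivial fixed point or the circle formed by the phase-shifted copies of the target.

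\subsection{Stability of the selected fixed point}\label{app:local}

Let $(\delta\bm a,\delta\bm S)$ be any solution of Eqs.~\eqref{eq:ctrl} linearized about the target. The field equation is unchanged, and
\[
\delta\ddot{\bm S}=\bm A(b^0)\,\delta\dot{\bm S}+\bm R(\delta\dot b)\bm S^0
\]
with $|b^0|\le G/\kappa$ and $|\bm S^0|\le1/2$. Estimates \eqref{eq:first}--\eqref{eq:taylor} therefore hold for the perturbation. The linearization of Eq.~\eqref{eq:exact} is
\begin{equation}\label{eq:exactlin}
\lambda\,\delta y=\frac{2G^2}{\gamma}Z'(n^0)\,b^0\,\delta n+\delta r,\qquad\delta n=2\re(b^{0*}\delta b),
\end{equation}
with $\delta r=-iG(\bm A(b^0)^{-1}\delta\dot{\bm S})_J-\bm w_0^T\delta\dot{\bm a}$. Equations~\eqref{eq:grad} and \eqref{eq:final} follow as before, with $U$ replaced by $\frac12G^2|Z'(n^0)|\,\delta n^2\ge0$. So the time derivative of every solution of the linearized system is square integrable.

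This excludes eigenvalues $s\ne0$ with $\re s\ge0$. It also excludes a Jordan chain at $s=0$, which would produce a solution growing linearly in time. For a constant solution, Eq.~\eqref{eq:exactlin} forces $\delta n=0$, and $\delta b$ determines $\delta\bm S$ and $\delta\bm a$. The kernel thus consists of the phase shift alone, and zero is an algebraically simple eigenvalue.

We now use a standard theorem \cite{Hale,Diekmann}: a periodic orbit of a smooth autonomous retarded delay equation is exponentially orbitally stable, with asymptotic phase, if its Floquet multiplier $1$ is algebraically simple and all other multipliers lie inside the unit circle. In a frame rotating at any frequency other than $\omega$, the controlled equations are autonomous and the target is a periodic orbit with some period $T_p$. Its multipliers are $e^{sT_p}$, where $s$ runs over the eigenvalues above. The theorem proves (i). Together with Appendix~\ref{app:conv} it also proves (ii).

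\subsection{Attraction region of the trivial fixed point}\label{app:trivial}

Every solution $s$ of $Y(s)+\lambda(1-e^{-s\tau})=2G^2z_0/(s+\gamma)$ with $\re s\ge0$ is an eigenvalue of the trivial fixed point. Evaluating $\bm w_0^T(s+\bm K)\bm w(s)$ in two ways gives $Y(s)=Y_0+s\,\bm w_0^T\bm w(s)$. The equation then becomes
\begin{equation}
s\,\Theta(s)=2G^2(z_0-J_z^0),\qquad
\Theta(s)=\gamma\lambda\frac{1-e^{-s\tau}}{s}+\gamma\,\bm w_0^T\bm w(s)+\frac{2G^2z_0}{s+\gamma}.
\end{equation}
Consider the half-disc $\re s\ge0$, $|s|\le\varrho\equiv\min(\kappa,\Gamma)$. On it, Eqs.~\eqref{eq:passive} and \eqref{eq:w0} give $|\bm w|^2\le C+\sqrt C|\bm w|$, so $|\bm w|\le2\sqrt C$. Further, $|(1-e^{-s\tau})/s-\tau|\le\tau^2|s|/2\le\tau\Gamma_D/(8|\gamma|)$, and the last term of $\Theta$ has positive real part. Hence
\begin{equation}\label{eq:Theta}
\re\Theta\ge\lambda\tau\Gamma_D-\tfrac18\lambda\tau\Gamma_D-2C|\gamma|\ge\tfrac32|\gamma|L>\frac{G^2}{\varrho}.
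\end{equation}
As $0<2(z_0-J_z^0)<1$, the continuous map $s\mapsto2G^2(z_0-J_z^0)/\Theta(s)$ sends the half-disc into its own interior. By Brouwer's theorem it has a fixed point. This is an eigenvalue with $\re s>0$, so the trivial fixed point is unstable.

Let $\mathcal N$ be the set of initial states that converge to it. By (i) and (ii), $\mathcal N$ is the complement of the open attraction region of the target, so it is closed. It remains to show that it has no interior. Let $\Psi$ be the time-$\tau$ map on the real Banach space $\mathcal X=C^0([-\tau,0],\mathbb C)\times\mathbb C^{M-1}\times\mathbb R^3$. It is continuously differentiable, and its derivative is compact \cite{Hale}. We establish two properties.

First, $\Psi'$ has dense range at every point. Let $\bm q$ collect the dark amplitudes and the Bloch vector. On $[0,\tau]$ the variational equations have the form
\begin{equation}
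\delta\dot b(t)=\lambda\,\delta b(t-\tau)+\ell_1(t)\big[\delta b(t),\delta\bm q(t)\big],\qquad
\delta\dot{\bm q}(t)=\ell_2(t)\big[\delta b(t),\delta\bm q(t)\big],
\end{equation}
with real-linear maps $\ell_{1,2}(t)$ that are continuous in $t$. Prescribe $\delta\bm q(\tau)$ and a continuously differentiable $\delta b$ on $[0,\tau]$. The second equation determines $\delta\bm q$ on $[0,\tau]$. Since $\lambda\ne0$, the first then determines the history $\delta b(t-\tau)$. This history joins continuously to $\delta b(0)$ provided $\delta\dot b(\tau)$ takes one particular value, which is fixed by $\delta b(0)$, $\delta b(\tau)$, and $\delta\bm q(\tau)$. The final slope can be adjusted by an arbitrarily small change in the maximum norm that keeps both end values. The range is therefore dense, and so is that of $(\Psi^k)'$ for every $k$.

Second, orbits that stay near the trivial fixed point satisfy a cone condition. Split $\mathcal X=\mathcal X_+\oplus\mathcal X_-$ according to the spectrum of $\Psi'$ at that point, where $\mathcal X_+\ne\{0\}$ belongs to the eigenvalues of modulus larger than one. There are constants $1<\alpha_-<\alpha_+$ and an equivalent norm $\max(|v_+|,|v_-|)$ such that $|\Psi'v_+|\ge\alpha_+|v_+|$ and $|\Psi'v_-|\le\alpha_-|v_-|$. Choose a closed ball $\mathcal B$ around the fixed point on which $\Psi'$ differs from its value at the center by at most $\eta<(\alpha_+-\alpha_-)/2$. If the difference $v$ of two points of $\mathcal B$ has $|v_+|>|v_-|$, the same holds for their images, and $|v_+|$ grows at least by the factor $\alpha_+-\eta>1$. Two points whose orbits never leave $\mathcal B$ must therefore have $|v_+|\le|v_-|$.

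Suppose now that $\mathcal N$ has an interior point within the physical range. It then contains an open ball of $\mathcal X$. This ball is covered by the closed sets $\{x:\Psi^l(x)\in\mathcal B\text{ for all }l\ge k\}$, $k=1,2,\dots$. By Baire's theorem one of them contains a nonempty open set. On that set all differences of values of $\Psi^k$ lie in the cone $|v_+|\le|v_-|$, and hence so does the range of $(\Psi^k)'$. The cone is a closed proper subset of $\mathcal X$, which contradicts the density of the range. This proves (iii).

\begin{thebibliography}{99}
\bibitem{Pyragas} K. Pyragas, Phys. Lett. A \textbf{170}, 421 (1992).
\bibitem{Schikora} S. Schikora, P. H\"ovel, H.-J. W\"unsche, E. Sch\"oll, and F. Henneberger, Phys. Rev. Lett. \textbf{97}, 213902 (2006).
\bibitem{LK} R. Lang and K. Kobayashi, IEEE J. Quantum Electron. \textbf{16}, 347 (1980).
\bibitem{Dahms} T. Dahms, P. H\"ovel, and E. Sch\"oll, Phys. Rev. E \textbf{78}, 056213 (2008), arXiv:0809.0796.
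\bibitem{Fiedler08} B. Fiedler, S. Yanchuk, V. Flunkert, P. H\"ovel, H.-J. W\"unsche, and E. Sch\"oll, Phys. Rev. E \textbf{77}, 066207 (2008).
\bibitem{Grimsmo} A. L. Grimsmo, A. S. Parkins, and B.-S. Skagerstam, New J. Phys. \textbf{16}, 065004 (2014).
\bibitem{Fiedler07} B. Fiedler, V. Flunkert, M. Georgi, P. H\"ovel, and E. Sch\"oll, Phys. Rev. Lett. \textbf{98}, 114101 (2007).
\bibitem{Hooton} E. W. Hooton and A. Amann, Phys. Rev. Lett. \textbf{109}, 154101 (2012).
\bibitem{deWolff} B. de Wolff and I. Schneider, arXiv:2103.09168.
\bibitem{Sieber} J. Sieber, Proc. R. Soc. A \textbf{472}, 20150593 (2016), arXiv:1508.05671.
\bibitem{Loewenich} C. von Loewenich, H. Benner, and W. Just, Phys. Rev. Lett. \textbf{93}, 174101 (2004).
\bibitem{Kopylov} W. Kopylov, M. Radonji\'c, T. Brandes, A. Bala\v{z}, and A. Pelster, Phys. Rev. A \textbf{92}, 063832 (2015), arXiv:1507.01811.
\bibitem{TC} M. Tavis and F. W. Cummings, Phys. Rev. \textbf{170}, 379 (1968).
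\bibitem{Kurokawa} K. Kurokawa, Bell Syst. Tech. J. \textbf{48}, 1937 (1969).
\bibitem{Tromborg} B. Tromborg, J. H. Osmundsen, and H. Olesen, IEEE J. Quantum Electron. \textbf{20}, 1023 (1984).
\bibitem{Haken} H. Haken, Phys. Lett. A \textbf{53}, 77 (1975).
\bibitem{Cuenca} M. Cuenca-Lar\`as, M. Li, C. Navarrete-Benlloch, and G. J. de Valc\'arcel, arXiv:2608.28506.
\bibitem{Bielawski} S. Bielawski, M. Bouazaoui, D. Derozier, and P. Glorieux, Phys. Rev. A \textbf{47}, 3276 (1993).
\bibitem{Agrawal} G. P. Agrawal, IEEE J. Quantum Electron. \textbf{20}, 468 (1984).
\bibitem{Desoer} C. A. Desoer and M. Vidyasagar, \emph{Feedback Systems: Input-Output Properties} (Academic Press, New York, 1975).
\bibitem{Hale} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations} (Springer, New York, 1993), Chaps. 2, 3, and 10.
\bibitem{Diekmann} O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel, and H.-O. Walther, \emph{Delay Equations} (Springer, New York, 1995), Chap. XIV.
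\end{thebibliography}

\end{document}
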